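\documentclass[10pt,aps,prd,nofootinbib,amsmath,amssymb]{revtex4}
\numberwithin{equation}{section}
\newcommand{\Hs}{\mathrm{Hess}^{\circ}}
\newcommand{\ip}{\int\!\frac{d^{3}p}{(2\pi)^{3}}}

\begin{document}
\title{Ladder-resummed shear viscosity of a hot and dense Yukawa-Fermi gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the complete leading order, $g^{-2}$, of the shear viscosity $\eta$ of a Yukawa theory with boson and fermion masses $m_b>2m_f>0$. We sum all ladder diagrams, prove that the sum is finite for every temperature $T$ and chemical potential $\mu$, and express it as a convergent series of non-negative terms. At high temperature, the ladders grow geometrically with the number of rungs, and their resummation replaces the one-loop law $\eta\propto T^{5}$ by $\eta\propto T^{8}$. More precisely,
$\eta\simeq 768\pi^{2}w^{2}\cosh^{2}(\mu/2T)/(5\kappa g^{2}m_b^{5}v^{7})$,
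where $w$ is the enthalpy density, $v^{2}=1-4m_f^{2}/m_b^{2}$, and $\kappa$ depends only on $m_b/m_f$. We bound $\kappa$ from both sides in closed form for every mass ratio, and find its exact value at threshold, $\kappa=4(16-\pi^{2})/(5\pi^{2})$. Because soft, Bose-enhanced scalars control the relaxation, shear stress is damped at a rate proportional to $(m_b/T)^{4}$. This is parametrically faster than the fifth-power law known for relativistic decays with classical statistics.
\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

The success of viscous hydrodynamics in describing heavy ion collisions has made the shear viscosity $\eta$ a central quantity in the physics of hot and dense matter \cite{romatschke}. Its dependence on the temperature $T$ and the chemical potential $\mu$ is often studied in models of quarks coupled to mesons, of which the Yukawa theory is the simplest. If the boson is heavy enough to decay into a fermion pair, all particles acquire thermal widths of order $g^{2}$, and $\eta$ starts at order $g^{-2}$.

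A common way to estimate $\eta$ is to insert such widths into the one-loop skeleton diagram of the Green-Kubo relation \cite{lang}. Sadooghi and Taghinavaz did this for the Yukawa theory at finite $T$ and $\mu$, and obtained the bosonic and fermionic viscosities in terms of momentum dependent widths \cite{ST}. In scalar and gauge theories, infinitely many ladder diagrams are known to be of the same order as the one-loop term \cite{jeon,calzetta,gagnon,hidaka}. For the Yukawa theory, Ghosh estimated the two-loop term and found it small \cite{ghosh}. It was therefore suggested in \cite{ST,ghosh} that higher ladders are increasingly suppressed, and that the one-loop term is the leading result. The resummation itself was left open.

Related questions have been studied in kinetic theory. Nearly collinear $1\leftrightarrow2$ processes relax shear stress very slowly, as has long been known for phonons \cite{phonon}. For a relativistic particle of mass $m$ and vacuum decay rate $\Gamma_0$, Barenboim et al.\ and Chen et al.\ derived the damping rate $\Gamma_0(m/T)^{5}\ln(T/m)$, using classical statistics and a prescribed momentum dependence of the perturbation \cite{barenboim,chen}. The fifth-power law has also been applied to decaying bosons \cite{taule}. Recently, Hannestad and Tram solved the kinetic equations numerically, with quantum statistics, for a fermion decaying into massless particles \cite{hannestad}. Near detailed balance, and for Lorentz factors up to about $15$, they found roughly half the rate of \cite{barenboim}. To our knowledge, the high-temperature limit of the full problem has not been derived for a decaying boson.

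In the present paper, we carry out the resummation left open in \cite{ST} and derive this limit, with quantum statistics and without any ansatz. Our central results are the asymptotic law (\ref{main}), the bounds (\ref{bounds}) on its coefficient, and the exact threshold value (\ref{kappa0}). They show that the one-loop approximation misses three powers of $T/m_b$, and that the fifth-power law fails for a boson in full equilibrium. We take from the literature the equivalence between the leading ladder sum and the linearized kinetic equation, in the form stated in Sec.~\ref{sec2}. Starting from that equation, the results are proved without further approximation.

The paper is arranged as follows. In Sec.~\ref{sec2}, we sum the ladders. In Sec.~\ref{sec3}, we rewrite the problem in velocity space and obtain its high-temperature limit. The coefficient of this limit is evaluated in Sec.~\ref{sec4}. In Sec.~\ref{sec5}, we discuss the thermal properties of $\eta$ and the range of validity, and Sec.~\ref{sec6} contains a summary. The longer proofs are given in Apps.~\ref{appA}--\ref{appC}.

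\section{Ladder resummation in a Yukawa theory: General considerations}\label{sec2}

We consider
\begin{equation}
{\cal L}=\bar\psi(i\gamma\cdot\partial-m_f)\psi+\tfrac12(\partial\varphi)^{2}-\tfrac12m_b^{2}\varphi^{2}+g\bar\psi\psi\varphi ,
\end{equation}
with $m_f>0$ and $\xi\equiv m_b/m_f>2$. The rapidity $a$ and velocity $v$ of the decay products in the boson rest frame, and the vacuum decay rate, are given by
\begin{equation}
\cosh a=\frac{\xi}{2},\qquad v=\tanh a,\qquad \Gamma_0=\frac{g^{2}m_bv^{3}}{8\pi}.
\end{equation}
Throughout, $\eta$ denotes the term of order $g^{-2}$, at fixed $T$, $\mu$ and masses, in the Green-Kubo relation
\begin{equation}
\eta=\lim_{p_0\to0}\frac{1}{p_0}\,\mathfrak{Im}\;i\!\int d^{4}x\,e^{ip_0t}\theta(t)\langle[T_{xy}(x),T_{xy}(0)]\rangle .
\end{equation}
The index $s=b,+,-$ labels bosons, fermions and antifermions, with energies $E_s$ and degeneracies $d_b=1$, $d_\pm=2$. Their equilibrium distributions are $n_b=(e^{\beta E}-1)^{-1}$ and $n_\pm=(e^{\beta(E\mp\mu)}+1)^{-1}$, with $\beta=1/T$. We abbreviate $\hat n_b=n_b(1+n_b)$ and $\hat n_\pm=n_\pm(1-n_\pm)$.

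\subsection{Spectral widths and rungs}

For $\xi>2$, a particle exchanged between the two sides of a ladder can be on shell. Each such rung brings a factor $g^{2}$, which is compensated by the inverse width from an additional pair of pinching propagators. We use the following standard result of the diagrammatic analysis \cite{jeon,calzetta,gagnon,hidaka}. In the pinching-pole limit, the ladder equation whose rungs arise by opening one line of the leading self-energies is the linearized Boltzmann equation for the processes obtained by cutting these self-energies.

Here, the only such process is $\varphi\leftrightarrow\psi\bar\psi$, with spin-summed squared amplitude $2g^{2}m_b^{2}v^{2}$. Spin polarization decouples at linear order, since a single spin projector adds only traces of $\gamma_5$ with at most three $\gamma$-matrices. The equilibrium number of decays per unit time and volume is
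\begin{equation}\label{dR}
d{\cal R}=2g^{2}m_b^{2}v^{2}\,n_b(1-n_+)(1-n_-)\,(2\pi)^{4}\delta^{4}(p_b-p_+-p_-)\prod_s\frac{d^{3}p_s}{(2\pi)^{3}2E_s}.
\end{equation}
For distributions $f_s=n_s+\beta\hat n_s\chi_s$, detailed balance gives, to first order,
\begin{equation}\label{Delta}
f_+f_-(1+f_b)-f_b(1-f_+)(1-f_-)=\beta\,n_b(1-n_+)(1-n_-)\,\Delta,\qquad
\Delta\equiv\chi_+(p_+)+\chi_-(p_-)-\chi_b(p_b).
\end{equation}
In the equation for species $s$, the term $\chi_s$ of $\Delta$ yields the spectral width $\Gamma_s$, and the other two terms are the rungs. Explicitly, integrating $d{\cal R}$ at fixed $p_s=p$ gives $2\Gamma_sd_s\hat n_s\,d^{3}p/(2\pi)^{3}$, with
\begin{align}
\Gamma_b&=\frac{g^{2}m_b^{2}v^{2}}{16\pi Ep}\int_{(E-vp)/2}^{(E+vp)/2}dE'\,[1-n_+(E')-n_-(E-E')],\nonumber\\
\Gamma_\pm&=\frac{g^{2}m_b^{2}v^{2}}{32\pi Ep}\int_{\xi^{2}(E-vp)/2}^{\xi^{2}(E+vp)/2}dE'\,[n_b(E')+n_\mp(E'-E)].\label{widths}
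\end{align}

Let us comment on $\Gamma_-$. In \cite{ST}, the pole at $p_0=-E$ is interpreted as a plasmino, and its width is computed from the self-energy at $p_0=+E$. For $g\to0$ at fixed $m_f$, this pole is the antifermion, and the pinch selects the self-energy at the pole itself. Accordingly, (\ref{widths}) satisfies $\Gamma_-(\mu)=\Gamma_+(-\mu)$, as charge conjugation requires.

\subsection{Summation of the ladders}

We introduce the norm, the quadratic form and the source
\begin{equation}\label{forms}
(\chi,\chi)=\int d{\cal R}\sum_s\chi_s^{2},\qquad
Q[\chi]=(\chi,L\chi)=\int d{\cal R}\,\Delta^{2},\qquad
S[\chi]=(J,\chi)=\sum_sd_s\ip\hat n_s\frac{p_xp_y}{E_s}\chi_s ,
\end{equation}
where $J_s=p_xp_y/(2\Gamma_sE_s)$. The ladder equation is $L\chi=J$, and $\eta=\beta(J,\chi)$. The operator $1-L$ adds one rung, so that the ladders with $j$ rungs contribute $\eta_j=\beta(J,(1-L)^{j}J)$. In particular,
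\begin{equation}\label{eta0}
\eta_0=\frac{\beta}{15}\sum_sd_s\ip\frac{p^{4}}{E_s^{2}}\frac{\hat n_s}{2\Gamma_s}.
\end{equation}
Apart from constant prefactors and the identification of $\Gamma_-$, these are the leading terms of the bosonic and fermionic viscosities of \cite{ST}.

Since $\Delta^{2}\le3\sum_s\chi_s^{2}$, we have $0\le L\le3$. The spectral theorem, together with $x^{-1}=\frac13\sum_k(1-x/3)^{k}$, therefore gives
\begin{equation}\label{sum}
\eta=\beta\sup_\chi\frac{S[\chi]^{2}}{Q[\chi]}
=\sum_{k=0}^{\infty}\frac{1}{3^{k+1}}\sum_{j=0}^{k}\binom{k}{j}2^{k-j}\eta_j .
\end{equation}
The first form is the usual variational principle \cite{AMY}. In the second, every term of the sum over $k$ is non-negative. In App.~\ref{appA}, we prove that (\ref{sum}) is finite for all $T>0$ and $\mu$. Its partial sums are thus lower bounds that converge to $\eta$.

The ordinary loop expansion behaves differently. In App.~\ref{appB}, we show that, for fixed $\xi$ and $\mu/T$, there is a $\delta>0$ such that
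\begin{equation}\label{growth}
\eta_{2j}\ge\delta\,(3/2)^{2j}\,\eta_0
\end{equation}
for all $j$ and all sufficiently large $T$. Hence, higher ladders are not suppressed, and $\sum_j\eta_j$ diverges.

Projecting $\chi_s$ onto the spherical harmonic $Y\equiv\hat p_x\hat p_y$ leaves $S$ unchanged and, by rotational invariance, does not increase $Q$. When evaluating (\ref{sum}), we therefore take each $\chi_s$ to be $Y$ times a function of the energy. Note that $\int d\Omega\,Y^{2}=4\pi/15$.

\section{Shear viscosity at high temperature}\label{sec3}

In this section, we first describe decays geometrically. We then identify the amplitude of the slowly relaxing mode, and use it to find the limit of (\ref{sum}) for $T\to\infty$.

\subsection{Decays in velocity space}

We regard each $\chi_s$ as a function of the four-velocity. Four-velocities form the hyperbolic space $H^{3}$, with volume element $dH=d^{3}u/\gamma$, where $\gamma\equiv u^{0}$. A decay is specified by the boson velocity $u$ and a unit tangent vector $e$ at $u$. The products have velocities
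\begin{equation}
u_\pm=u\cosh a\pm e\sinh a .
\end{equation}
A decay is thus a geodesic segment of length $2a$ with midpoint $u$. The measure $d\sigma=dH\,d\Omega_e/4\pi$ is invariant under the geodesic flow. It therefore has the same form when the segment is parametrized from one of its ends.

Writing the statistical factor in (\ref{dR}) in terms of hyperbolic functions, we obtain
\begin{equation}\label{Qq}
Q[\chi]=\frac{\Gamma_0m_b^{2}T}{32\pi^{3}\cosh^{2}(\beta\mu/2)}\,q_T[\chi],\qquad
q_T[\chi]=\int d\sigma\,\frac{\varpi}{\gamma}\,\Delta^{2},
\end{equation}
with
\begin{equation}\label{varpi}
\varpi=\frac{\beta E_b/2}{\sinh(\beta E_b/2)}\,
\frac{\cosh^{2}(\beta\mu/2)}{\cosh\frac{\beta(E_+-\mu)}{2}\cosh\frac{\beta(E_-+\mu)}{2}},\qquad
e^{-\beta E_b}\le\varpi\le\cosh^{2}\frac{\beta\mu}{2}.
\end{equation}
For $T\to\infty$ at fixed $\mu/T$, we have $\varpi\to1$ pointwise. We write $q_\infty$ for the form with $\varpi=1$.

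A useful reference function is $\chi^{0}_s=p_xp_y/E_s$. The three-velocity $\mathbf V$ of the boson is the energy-weighted mean of the three-velocities $\mathbf V_\pm$ of the products. Hence,
\begin{equation}\label{Delta0}
\Delta^{0}=\frac{E_+E_-}{E_b}(\mathbf V_+-\mathbf V_-)_x(\mathbf V_+-\mathbf V_-)_y
=\frac{m_bv^{2}}{\gamma}\frac{B_xB_y}{1-v^{2}\zeta^{2}},
\end{equation}
where $\zeta=e^{0}/\gamma$, $\mathbf B=\mathbf e-\zeta\mathbf u$ and $\mathbf B^{2}=1-\zeta^{2}$. The rotational average of $(\Delta^{0})^{2}$ is at most $m_b^{2}v^{4}/(15\gamma^{2})$. Inserting $\chi^{0}$ in (\ref{sum}), we arrive at an explicit bound, valid for all $T$ and $\mu$,
\begin{equation}\label{allT}
\eta\ge\frac{\beta}{15\,m_b^{4}v^{4}}
\left[\sum_sd_s\ip\frac{p^{4}}{E_s^{2}}\hat n_s\right]^{2}
\left[\ip\frac{2\Gamma_b\hat n_b}{E_b^{2}}\right]^{-1}.
\end{equation}

\subsection{The amplitude of the slow mode}

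Let $X=\chi_++\chi_-$ and $Z=\chi_+-\chi_-$. We define two averages over a ball of radius $a$,
\begin{equation}\label{PhiPsi}
\Phi(u)=\int dH'\,F(u\cdot u')X(u'),\qquad
\Psi(u)=\int_{u\cdot u'<\cosh a}dH'\,Z(u'),
\end{equation}
with $F(x)=\max(\cosh a-x,0)$. The first average multiplies constants by a number $F_0>0$, and linear functions of $u$ by $F_1=\frac{4\pi}{3}\int_0^{a}\sinh^{4}t\,dt$.

Let $\Hs$ denote the traceless part of the covariant Hessian. The Hessian of $u\cdot u'$ is pure trace, and $F''(x)=\delta(x-\cosh a)$. Differentiating (\ref{PhiPsi}), we therefore find the exact identities
\begin{equation}\label{ident}
(\Hs\Phi)_{ij}=4\pi\sinh^{3}\!a\,\big\langle(e_ie_j-\tfrac13\delta_{ij})\Delta\big\rangle_e,\qquad
\nabla_i\Psi=4\pi\sinh^{2}\!a\,\langle e_i\Delta\rangle_e .
\end{equation}
Here, $\langle\cdot\rangle_e$ is the average over $e$ at fixed $u$, from which $\chi_b$ drops out. Bessel's inequality now gives
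\begin{equation}\label{bessel}
\langle\Delta^{2}\rangle_e\ge\frac{15}{2}\frac{|\Hs\Phi|^{2}}{(4\pi\sinh^{3}a)^{2}}+\frac{3|\nabla\Psi|^{2}}{(4\pi\sinh^{2}a)^{2}} .
\end{equation}

The weight $1/\gamma$ in (\ref{Qq}), which comes from the Bose factor, leads to a simplification. We set $\gamma=1/\cos\theta$, so that $|\mathbf V|=\sin\theta$. The metric of $H^{3}$ is then $\gamma^{2}$ times that of the hemisphere $\theta<\pi/2$ of the unit sphere $S^{3}$. The traceless Hessian is conformally covariant between spaces of constant curvature, $\Hs_H(\gamma\phi)=\gamma\,\Hs_S\phi$ \cite{BEG}. Consequently,
\begin{equation}\label{conf}
\int\frac{dH}{\gamma}\,|\Hs_H(\gamma\phi)|^{2}=\int d\mathrm{vol}_S\,|\Hs_S\phi|^{2}.
\end{equation}
For $\phi=R(\theta)Y$, this integral equals $\frac{4\pi}{15}{\cal I}[R]$, where
\begin{equation}\label{I}
{\cal I}[R]=\int_0^{\pi/2}d\theta\,\sin^{2}\theta\left\{\frac23\Big(R''-R'\cot\theta+\frac{3R}{\sin^{2}\theta}\Big)^{2}
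+12\Big[\Big(\frac{R}{\sin\theta}\Big)'\Big]^{2}+\frac{12R^{2}}{\sin^{4}\theta}\right\}.
\end{equation}

We define the amplitude $R$ of a perturbation $\chi$ by
\begin{equation}\label{Rdef}
\Phi=2m_fF_1\,\gamma\,R(\theta)\,Y .
\end{equation}
Three-velocities within a distance $a$ of $u$ differ by ${\cal O}(1/\gamma)$. Thus, $R(\pi/2)=1$ whenever $\chi_\pm/E_\pm\to Y$ at large energy. In particular, $\chi^{0}$ has the amplitude $R^{0}=1+{\cal O}(1/\gamma)$.

Integrating (\ref{bessel}), and keeping only the angular part of $\nabla\Psi$, we obtain for every $\Lambda$
\begin{equation}\label{coerc}
\int_{\gamma<\Lambda}\!d\sigma\,\frac{\Delta^{2}}{\gamma}\ge\frac{2\pi}{225}\,m_b^{2}v^{4}\lambda^{2}\,{\cal I}_\Lambda[R]
+\frac{18}{(4\pi\sinh^{2}a)^{2}}\int_{\gamma<\Lambda}\!dH\,\frac{\Psi^{2}}{\gamma(\gamma^{2}-1)} .
\end{equation}
Here, ${\cal I}_\Lambda$ is the integral (\ref{I}) restricted to $\gamma<\Lambda$, and
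\begin{equation}\label{lambda}
\lambda=\frac{5\cosh a}{\sinh^{5}a}\int_0^{a}\sinh^{4}t\,dt
=\frac{15}{8}\left[\frac{5v^{2}-3}{3v^{4}}+\frac{(1-v^{2})^{2}a}{v^{5}}\right].
\end{equation}
If $q_\infty[\chi]$ is finite, (\ref{coerc}) shows that $R'$ is square integrable near $\pi/2$, so that $R(\pi/2)$ exists.

\subsection{The asymptotic law}

We define a number $\kappa$, depending only on $\xi$, by
\begin{equation}\label{kappa}
\frac{\pi^{2}}{15}m_b^{2}v^{4}\,\kappa(\xi)\equiv q_*\equiv\inf\{q_\infty[\chi]:\ R(\pi/2)=1\}.
\end{equation}
It is finite and positive, as we show in Sec.~\ref{sec4}. Our main result is that, for $T\to\infty$ at fixed masses and fixed $\mu/T$,
\begin{equation}\label{main}
\boxed{\;\eta=\frac{768\pi^{2}}{5\,\kappa(\xi)}\;\frac{w^{2}\cosh^{2}(\mu/2T)}{g^{2}\,m_b^{5}\,v^{7}}\;[1+o(1)]\;}
\end{equation}
with the enthalpy density
\begin{equation}
w=\frac{\pi^{2}T^{4}}{5}+\frac{2\mu^{2}T^{2}}{3}+\frac{\mu^{4}}{3\pi^{2}} .
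\end{equation}

To derive (\ref{main}), let $\alpha[\chi]$ be the value of $R$ at $\gamma=T/m_b$. In App.~\ref{appA}, we prove the two relations
\begin{align}
\big|S[\chi]-\alpha[\chi]\,S[\chi^{0}]\big|&\le C\,T^{9/2}\sqrt{q_T[\chi]},\label{key1}\\
\lim_{T\to\infty}\sup_\chi\frac{\alpha[\chi]^{2}}{q_T[\chi]}&=\frac{1}{q_*},\label{key2}
\end{align}
with $C$ independent of $T$ and $\chi$. The enthalpy density of the free gas is $\frac{\beta}{3}\sum_sd_s\ip p^{2}\hat n_s$, and hence $S[\chi^{0}]=\frac15Tw\,[1+o(1)]$. This is of order $T^{5}$, so the right hand side of (\ref{key1}) is negligible in the supremum (\ref{sum}). Using (\ref{Qq}) and (\ref{key2}), we get
\begin{equation}
\eta=\frac{32\pi^{3}\,w^{2}\cosh^{2}(\beta\mu/2)}{25\,\Gamma_0m_b^{2}\,q_*}\,[1+o(1)],
\end{equation}
which is (\ref{main}).

\section{Computation of the coefficient $\kappa$}\label{sec4}

In this section, we show that for every $\xi>2$, with $r\equiv2/\xi$,
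\begin{equation}\label{bounds}
\kappa_0\,\lambda^{2}\;\le\;\kappa(\xi)\;\le\;\frac{1+3r+r^{2}}{(1+r)^{3}}-\frac{(3+9r+8r^{2})^{2}}{90\,(1+r)^{6}},
\end{equation}
where $\lambda$ is given in (\ref{lambda}), and
\begin{equation}\label{kappa0}
\kappa_0=\frac45\left(\frac{16}{\pi^{2}}-1\right)=\lim_{\xi\to2}\kappa(\xi).
\end{equation}

\subsection{Lower bound and threshold value}

According to (\ref{coerc}) and (\ref{kappa}), $\kappa\ge\frac{2}{15\pi}\lambda^{2}\min{\cal I}$, where the minimum is taken at $R(\pi/2)=1$. This minimum can be found exactly. On the unit three-sphere, the Ricci identity gives
\begin{equation}\label{div}
\mathrm{div}\,\Hs\phi=\tfrac23\nabla(\nabla^{2}+3)\phi ,
\end{equation}
so the Euler-Lagrange equation is $\nabla^{2}(\nabla^{2}+3)\phi=0$. The functions
\begin{equation}
R_1=\frac{3}{\sin^{2}\theta}-1-\frac{3\theta\cos\theta}{\sin^{3}\theta},\qquad
R_2=\frac{8}{\sin^{3}\theta}\int_0^{\theta}\sin^{4}t\,dt
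\end{equation}
are regular at $\theta=0$, and satisfy $\nabla^{2}(R_1Y)=0$ and $(\nabla^{2}+3)(R_2Y)=0$. At $\theta=\pi/2$,
\begin{equation}
(R_1,R_1',R_1'')=\Big(2,\frac{3\pi}{2},12\Big),\qquad (R_2,R_2',R_2'')=\Big(\frac{3\pi}{2},8,\frac{9\pi}{2}\Big).
\end{equation}
The combination $R_*=\frac{2}{\pi}R_2-R_1$ therefore has the boundary values
\begin{equation}
R_*=1,\qquad R_*'=\frac{16}{\pi}-\frac{3\pi}{2},\qquad R_*''+3R_*=0 .
\end{equation}

Let $\phi_*=R_*Y$. On the boundary, the $\theta\theta$ component of $\Hs\phi_*$ is $\frac23(R_*''+3R_*)Y=0$, and its mixed components are $R_*'\nabla Y$. By (\ref{div}), its divergence is $-2\nabla(R_1Y)$, the gradient of a harmonic function. For any $\phi=RY$ with finite ${\cal I}[R]$, two integrations by parts thus leave only boundary terms,
\begin{equation}
\int d\mathrm{vol}_S\;\Hs\phi_*\cdot\Hs\phi=\frac{4\pi}{15}\,\big[(6R_*'+2R_1')R\big]_{\theta=\pi/2}
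=\frac{4\pi}{15}\Big(\frac{96}{\pi}-6\pi\Big)R(\pi/2).
\end{equation}
Taking $R=R_*$ gives ${\cal I}[R_*]=96/\pi-6\pi$. The Cauchy-Schwarz inequality then gives ${\cal I}[R]\ge{\cal I}[R_*]$ whenever $R(\pi/2)=1$. This proves the lower bound in (\ref{bounds}).

For $\xi\to2$, we have $\lambda\to1$. In App.~\ref{appC}, we construct from $R_*$ a trial function that gives $\kappa\le\kappa_0[1+{\cal O}(a)]$. Together, these establish the limit (\ref{kappa0}).

\subsection{Upper bound}

We take $\chi_\pm=\chi_\pm^{0}$ and $\chi_b=\chi_b^{0}+t\,m_bv^{2}V_xV_y/\gamma$, with a parameter $t$. Then $R(\pi/2)=1$, and (\ref{Delta0}) gives
\begin{equation}
\Delta=\frac{m_bv^{2}}{\gamma}\left[\frac{B_xB_y}{1-v^{2}\zeta^{2}}-t\,V_xV_y\right].
\end{equation}
The measure that remains in $q_\infty$ is $d\sigma/\gamma^{3}$, whose total weight is $\pi^{2}$. We denote normalized averages with this measure by a bar.

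We have $\zeta=z\sin\theta$, where $z$ is the cosine of the decay angle in the boson rest frame. Hence, $\zeta$ and $\cos\theta$ are distributed as two Cartesian coordinates of a uniform point on the hemisphere. It follows that $\zeta$ has the density $\frac{2}{\pi}\sqrt{1-\zeta^{2}}$, that the mean of $\cos^{2}\theta$ at fixed $\zeta$ is $(1-\zeta^{2})/3$, and that $\overline{\sin^{4}\theta}=5/8$.

The rotational average of $B_xB_yV_xV_y$ is $[3(\mathbf B\cdot\mathbf V)^{2}-\mathbf B^{2}\mathbf V^{2}]/30$. Since $\mathbf B\cdot\mathbf V=\zeta\cos\theta$, its mean at fixed $\zeta$ is $-(1-\zeta^{2})^{2}/45$. We arrive at
\begin{equation}
\kappa\le I_2+\frac23\,t\,I_1+\frac58\,t^{2},\qquad I_k\equiv\overline{(1-\zeta^{2})^{2}(1-v^{2}\zeta^{2})^{-k}} .
\end{equation}
The substitution $\zeta=x/\sqrt{1+x^{2}}$, with $1-v^{2}=r^{2}$, yields
\begin{equation}
I_k=\frac{4}{\pi}\int_0^{\infty}\frac{dx}{(1+x^{2})^{4-k}(1+r^{2}x^{2})^{k}},\qquad
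I_1=\frac{3+9r+8r^{2}}{4(1+r)^{3}},\qquad I_2=\frac{1+3r+r^{2}}{(1+r)^{3}} .
\end{equation}
The minimum over $t$ is $I_2-\frac{8}{45}I_1^{2}$, which is the upper bound in (\ref{bounds}).

\section{Thermal properties}\label{sec5}

Table~\ref{tab1} lists the two sides of (\ref{bounds}). In each column, their mean fixes $\kappa$ to within $8\%$. The mass dependence of $\eta$ is therefore carried almost entirely by the explicit factor $m_b^{-5}v^{-7}$ in (\ref{main}).

\begin{table}[h]
\caption{The bounds (\ref{bounds}), rounded outward. For $\xi\to2$, the lower bound $\kappa_0=0.4969\ldots$ is attained.}\label{tab1}
\begin{tabular}{lccccc}
\hline\hline
$\xi$ & $\to2$ & $4$ & $10$ & $40$ & $\to\infty$\\ \hline
lower bound & 0.496 & 0.657 & 0.749 & 0.774 & 0.776\\
upper bound & 0.556 & 0.727 & 0.852 & 0.896 & 0.900\\
\hline\hline
\end{tabular}
\end{table}

The asymptotic dependence on $T$ and $\mu$ is exact for every $\xi$. It is given by $w^{2}\cosh^{2}(\mu/2T)$, which grows like $T^{8}$ at fixed $\mu/T$ and increases with $|\mu|$ at fixed $T$. The second factor is due to Pauli blocking of the products of a soft boson. In contrast, the widths (\ref{widths}) scale like $g^{2}m_b^{2}/T$ at thermal momenta, and the one-loop term (\ref{eta0}) is of order $T^{5}/(g^{2}m_b^{2})$; see App.~\ref{appB}. The one-loop approximation treats each decay as erasing the anisotropy carried by a particle. In fact, (\ref{Delta0}) shows that a fast boson passes on all but a fraction of order $\gamma^{-2}$ of its shear stress to the products.

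To compare with \cite{barenboim,chen}, we define the damping rate of shear stress by the usual relation for an ultrarelativistic gas, $\eta=w/(5\Gamma_T)$. Then (\ref{main}) becomes
\begin{equation}\label{rate}
\Gamma_T\simeq\frac{\kappa\,\Gamma_0\,m_b^{4}v^{4}}{96\pi\,w\cosh^{2}(\mu/2T)}
\;\xrightarrow{\ \mu=0\ }\;\frac{5\kappa v^{4}}{96\pi^{3}}\,\Gamma_0\Big(\frac{m_b}{T}\Big)^{4}.
\end{equation}
The origin of the fourth power can be read off from $Q[\chi^{0}]$. With classical statistics, it involves $\int dH\,\gamma^{-2}e^{-\beta E_b}\sim\ln(T/m_b)$, which reproduces the scaling of \cite{barenboim,chen}. The Bose factor replaces this integral by $(T/m_b)\int dH\,\gamma^{-3}$, which is dominated by $\gamma\sim1$. Thus, particles with $p\sim T$ carry the stress, while bosons with $p\sim m_b$ dissipate it. A similar dominance of soft bosons is known for the bulk viscosity of scalar theories \cite{jeon}. The effect requires a bosonic parent with vanishing chemical potential, so there is no conflict with the results for a fermionic parent in \cite{barenboim,chen,hannestad}.

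Finally, let us state the range of validity. The limit $g\to0$ is taken first, then $T\to\infty$, and only then any limit in $\xi$. At finite $g$, $2\to2$ scattering adds a damping rate of order $g^{4}T$. Comparison with (\ref{rate}) suggests that (\ref{main}) applies for $m_b\ll T\ll g^{-2/5}m_b$ at fixed $\xi$. This window is a power-counting estimate. We do not claim that the asymptotic form applies to the values $g=0.5$ and $T\sim m_b$ used for the plots in \cite{ST}.

\section{Summary and outlook}\label{sec6}

We have extended the one-loop shear viscosity of the Yukawa-Fermi gas \cite{ST} to the complete leading order in the coupling. The result (\ref{sum}) is finite for all $T$, $\mu$ and $m_b>2m_f>0$, and obeys the explicit bound (\ref{allT}). The conjectured suppression of ladder diagrams does not hold. At high temperature, the loop series diverges, and the resummed viscosity follows the $T^{8}$ law (\ref{main}).

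The coefficient was obtained from two observations. The quadrupole moment of the collision term is exactly the traceless Hessian of an averaged distribution, and the Bose factor maps the resulting variational problem onto a three-sphere. This gives $\kappa$ exactly at threshold. For other mass ratios, we have the characterization (\ref{kappa}) and the bounds (\ref{bounds}), but no closed expression.

The interaction enters (\ref{Qq}) only through $\Gamma_0$. Equation (\ref{rate}) therefore holds also for a pseudoscalar coupling, with the corresponding decay rate. Natural next steps are quark-meson models with several meson masses, and the crossover to the regime dominated by $2\to2$ scattering.

\appendix
\section{Finiteness of (\ref{sum}) and proof of (\ref{key1}) and (\ref{key2})}\label{appA}

We set $m_b=1$. The letter $C$ denotes constants that depend only on $\xi$ and $\mu/T$. Norms $\|\cdot\|$ are $L^{2}$ norms with respect to $dH$ or $d\sigma$, without thermal weights. Restricting $\Delta$ to a region means restricting the boson velocity to it. We write $q=q_T[\chi]$ and
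\begin{equation}\label{AD}
{\cal A}(\Lambda)^{2}=\sum_s\int_{E_s<\Lambda}dH\,\chi_s^{2},\qquad
{\cal D}(\Lambda)^{2}=\int_{E_b<\Lambda}d\sigma\,\Delta^{2}\le\Lambda\,e^{\beta\Lambda}q ,
\end{equation}
where the inequality follows from (\ref{varpi}). In the first two subsections, $\chi$ is any locally square integrable function, with arbitrary angular dependence.

\subsection{Growth at large energies}

Let $c=2/(1+v/2)$, so that $1<c<2$. We claim that there are constants $k$ and $\Lambda_0$ with
\begin{equation}\label{prop}
{\cal A}(\Lambda)\le C\,(\Lambda/\Lambda')^{k}\,[{\cal A}(\Lambda')+{\cal D}(c\Lambda)],\qquad\Lambda\ge\Lambda'\ge\Lambda_0 .
\end{equation}

For a given boson, $E_\pm=\frac12E_b(1\pm v|\mathbf V|z)$, with $z$ uniform in $[-1,1]$. For a quarter of all directions, $|z|\le\frac14$, and thus $E_\pm\le\frac12(1+v/4)E_b$. Averaging the square of $\chi_b=\chi_++\chi_--\Delta$ over these directions gives
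\begin{equation}\label{pb}
\|\chi_b\|_{E_b<\Lambda}\le C\,\big[{\cal A}\big(\tfrac12(1+v/4)\Lambda\big)+{\cal D}(\Lambda)\big].
\end{equation}

For a given fermion or antifermion, $E_b=2E_\pm(1+v|\mathbf V_\pm|z')/(1-v^{2})$, where $z'$ is again uniform. For $|\mathbf V_\pm|z'\to-1$, this tends to $2E_\pm/(1+v)<cE_\pm$. Above some energy $\Lambda_1$, a fixed fraction of all directions therefore has $E_b\le cE_\pm$ and $E_\mp\le(c-1)E_\pm$. We average the square of $\chi_\pm=\chi_b-\chi_\mp+\Delta$ over these directions, and use (\ref{pb}) at $c\Lambda$. This gives
\begin{equation}
{\cal A}(\Lambda)\le C\,[{\cal A}(\vartheta\Lambda)+{\cal D}(c\Lambda)],\qquad\vartheta=\frac{1+v/4}{1+v/2}<1,
\end{equation}
provided that $\vartheta\Lambda\ge\Lambda_1$. Iteration proves (\ref{prop}), with $\Lambda_0=\max(\Lambda_1/\vartheta,2)$.

\subsection{A local estimate}

Next, we show that there is a ball ${\cal B}$, centered at $\mathbf u=0$, such that
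\begin{equation}\label{local}
{\cal A}(\Lambda_0)\le C\,\big(\|\Delta\|_{\cal B}+\|\Phi\|_{\cal B}+\|\Psi\|_{\cal B}\big).
\end{equation}
The left hand side controls $\chi$ on the ball of unit radius. By Lorentz invariance, the same estimate then holds around every point, with the same constant. The proof uses compactness, in the spirit of Grad's treatment of the Boltzmann operator \cite{grad}.

Suppose that (\ref{local}) fails for every ${\cal B}$ and $C$. Then there is a sequence with ${\cal A}(\Lambda_0)=1$ for which $\Delta$, $\Phi$ and $\Psi$ tend to zero on every ball. By (\ref{prop}), it is bounded on every ball. Let $M_\rho$ be the mean over spheres of radius $\rho$. Averaging $\Delta$ at fixed $u$ and at fixed $u_\pm$ gives
\begin{equation}
\chi_b=M_a(\chi_++\chi_-)+o(1),\qquad\chi_\pm=M_a\chi_b-M_{2a}\chi_\mp+o(1).
\end{equation}
On eigenfunctions of the Laplacian with eigenvalue $-1-\nu^{2}$, $M_\rho$ acts as multiplication by $\sin(\nu\rho)/(\nu\sinh\rho)$ \cite{helgason}. It thus gains one derivative, and it has finite range. By Rellich's theorem, a subsequence converges in norm on every ball. Its limit is nonzero and has $\Delta=\Phi=\Psi=0$. Smearing over Lorentz transformations close to the identity makes it smooth and preserves these properties.

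We now show that such a function must vanish. The part of $\Delta=0$ that is odd in $e$ says that $Z$ takes equal values at any two points a distance $2a$ apart. So $Z$ is constant, and $\Psi=0$ gives $Z=0$. The even part reads
\begin{equation}\label{even}
X(u_+)+X(u_-)=2\chi_b(u).
\end{equation}
We average this equation over rotations about an arbitrary point $o$, which turns $X$ into a function $x(u\cdot o)$. At fixed $u$, the arguments $u_\pm\cdot o=u\cdot o\cosh a\pm e\cdot o\sinh a$ vary with $e\cdot o$, while the right hand side does not. Two derivatives give
\begin{equation}
x''(u_+\cdot o)+x''(u_-\cdot o)=0 .
\end{equation}
Choosing $e\cdot o=0$ shows that $x''=0$ on $(\cosh a,\infty)$. Every point $u_+$ has a partner $u_-$ with $u_-\cdot o$ in this range, so $x''=0$ everywhere, and $x=x_0+x_1\,u\cdot o$. The rotational average of $\Phi$ is then $F_0x_0+F_1x_1\,u\cdot o$, which vanishes only if $x_0=x_1=0$. Hence, $X(o)=x(1)=0$ for every $o$, and $\chi_b=0$ by (\ref{even}). This contradiction proves (\ref{local}).

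\subsection{Finiteness}

From now on, $\chi_s\propto Y$. The terms without derivatives in (\ref{coerc}) and (\ref{I}) bound $\|\Phi\|_{\cal B}$ and $\|\Psi\|_{\cal B}$ by $C\|\Delta\|_{\cal B}$. Thus, (\ref{local}) becomes
\begin{equation}\label{core}
{\cal A}(\Lambda_0)\le C\,\|\Delta\|_{\cal B}.
\end{equation}
Moreover, $\hat n_s|p_xp_y|\le C(T+E_s)^{2}e^{-\beta E_s}$, and the region $E_s<\Lambda$ has volume at most $C\Lambda^{2}$. Applying the Cauchy-Schwarz inequality in each layer $(j-1)T\le E_s<jT$, we get
\begin{equation}\label{layers}
|S[\chi]|\le C\,T^{3}\sum_{j\ge1}j^{3}e^{-j}{\cal A}(jT).
\end{equation}
At fixed $T$, (\ref{AD}), (\ref{prop}) and (\ref{core}) bound ${\cal A}(jT)/\sqrt q$ by a constant times $j^{k+1/2}e^{cj/2}$. Since $c<2$, the sum converges. Therefore, $S^{2}/Q$ is bounded, and $\eta$ is finite.

\subsection{Proof of (\ref{key1})}

Let $T\ge\Lambda_0$. As long as $\gamma$ is below a fixed multiple of $T$, $\varpi$ is bounded below by a positive constant. In this range, and for $\theta\ge\pi/4$, (\ref{coerc}) gives $\int(R^{2}+R'^{2})\,d\theta\le Cq$. Since $\pi/2-\theta={\cal O}(1/\gamma)$, the Cauchy-Schwarz inequality yields
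\begin{equation}\label{holder}
|\alpha|\le C\sqrt q,\qquad|R(\theta)-\alpha|\le C\sqrt{q/\gamma}.
\end{equation}

We put $\tilde\chi=\chi-\alpha\chi^{0}$, and mark the associated quantities with a tilde. Consider a spherical shell of fixed hyperbolic thickness at Lorentz factor $\gamma$, in the same range. Its volume is ${\cal O}(\gamma^{2})$. On this shell,
\begin{equation}
\|\tilde\Phi\|\le C\gamma^{3/2}\sqrt q,\qquad\|\tilde\Psi\|\le C\gamma^{3/2}\sqrt q,\qquad\|\tilde\Delta\|\le C\gamma^{1/2}\sqrt q .
\end{equation}
The first bound follows from (\ref{Rdef}), (\ref{holder}) and $R^{0}=1+{\cal O}(1/\gamma)$. The second follows from (\ref{coerc}) and $\Psi^{0}=0$. The third follows from (\ref{AD}) and (\ref{Delta0}). In the central region $\theta<\pi/4$, the bounds follow directly from (\ref{coerc}) and $|\alpha|\le C\sqrt q$.

We apply (\ref{local}) to $\tilde\chi$ around each point of a shell, and integrate its square over these points. This gives $\|\tilde\chi\|\le C\gamma^{3/2}\sqrt q$ on each shell. The sum over shells is geometric, so
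\begin{equation}
\tilde{\cal A}(T)\le C\,T^{3/2}\sqrt q .
\end{equation}
By (\ref{AD}) and $q_\infty[\chi^{0}]<\infty$, we also have $\tilde{\cal D}(cjT)\le C\,(jT)^{1/2}e^{cj/2}\sqrt q$. Using (\ref{prop}) with $\Lambda'=T$, we find $\tilde{\cal A}(jT)\le C\,j^{k+1/2}e^{cj/2}\,T^{3/2}\sqrt q$. Inserting this in (\ref{layers}) gives $|S[\tilde\chi]|\le C\,T^{9/2}\sqrt q$, which is (\ref{key1}).

\subsection{Proof of (\ref{key2})}

First, let $\chi$ have $q_\infty[\chi]<\infty$ and $R(\pi/2)=1$. Then ${\cal D}(\Lambda)^{2}\le\Lambda q_\infty$, and ${\cal A}$ grows at most polynomially by (\ref{prop}). So $(\chi,\chi)$ is finite at every $T$, and $\chi$ is an admissible trial function. For $T\to\infty$, we have $\alpha[\chi]\to1$, and $q_T[\chi]\to q_\infty[\chi]$ by dominated convergence. The lower limit of the supremum in (\ref{key2}) is therefore at least $1/q_*$.

Conversely, take a sequence $T\to\infty$ and functions with $q_T=1$, whose amplitudes $\alpha$ converge to some $\bar\alpha$. The amplitudes are bounded by (\ref{holder}), so it suffices to consider such sequences. By (\ref{AD}), (\ref{prop}) and (\ref{core}), the functions are bounded on every ball, uniformly in $T$. A subsequence thus has a weak local limit $\bar\chi$. Weak lower semicontinuity and $\varpi\ge e^{-\beta E_b}$ give $q_\infty[\bar\chi]\le1$.

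The kernel in (\ref{PhiPsi}) is bounded and has compact support, so $R(\theta)$ converges pointwise to the amplitude $\bar R(\theta)$ of $\bar\chi$. Passing to the limit in (\ref{holder}) gives $\bar R(\pi/2)=\bar\alpha$. By the definition (\ref{kappa}), $\bar\alpha^{2}q_*\le q_\infty[\bar\chi]\le1$. This bounds the upper limit by $1/q_*$, and completes the proof.

\section{Growth of the ladder series}\label{appB}

We use the conventions of App.~\ref{appA}, with $T\ge\Lambda_0$, and first bound the one-loop term. We integrate $d{\cal R}$ at fixed $p_s$, using (\ref{varpi}). For fermions with $E_\pm\ge\Lambda_1$, we keep only the directions with $E_b\le cE_\pm$. This gives $\Gamma_s\hat n_s\ge C^{-1}\Gamma_0\,T\,E_s^{-2}e^{-c\beta E_s}$ for all three species. Inserting this in (\ref{eta0}), we obtain
\begin{equation}\label{eta0bound}
\eta_0\le\frac{C}{\Gamma_0T^{2}}\sum_s\int dH\,E_s\,(T+E_s)^{4}\,e^{-(2-c)\beta E_s}\le\frac{C\,T^{5}}{\Gamma_0}.
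\end{equation}

To prove (\ref{growth}), consider the function $h$ with components $h_\pm=Y$ and $h_b=-Y$. For $T\to\infty$, the total rate $\int d{\cal R}$ is of order $\Gamma_0T^{2}$. It is dominated by momenta of order $T$, for which the three particles become collinear. Hence, $(h,h)$ is of order $\Gamma_0T^{2}$, and $Q[h]/(h,h)\to3$. Let $P$ be the spectral projection on $L>5/2$. Since $L\le3$,
\begin{equation}\label{proj}
\frac{(h,(1-P)h)}{(h,h)}\le2\left(3-\frac{Q[h]}{(h,h)}\right)\to0 .
\end{equation}

An integration by parts gives $(J,h)=\frac{T}{5}(N_++N_--N_b)$, where $N_s$ are the number densities. The sum $N_++N_-$ is smallest at $\mu=0$, where it approaches $3N_b$. So $(J,h)\ge T^{4}/C$ for large $T$. On the other hand, $(J,J)(h,h)=T\eta_0\,(h,h)\le CT^{8}$ by (\ref{eta0bound}).

The cosine of the angle between $J$ and $h$ thus stays bounded away from zero. Together with (\ref{proj}), this implies $(J,PJ)\ge\delta\,(J,J)$ for some $\delta>0$ and all large $T$. On the range of $P$, we have $|1-L|>3/2$, and (\ref{growth}) follows.

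\section{Trial function near threshold}\label{appC}

Let $f=\gamma\phi_*$, with $\phi_*=R_*Y$ from Sec.~\ref{sec4}, and define
\begin{equation}
\tau\equiv\tfrac13\nabla_H^{2}f-f=\tfrac13\cos\theta\,\nabla_S^{2}\phi_*+\sin\theta\,\partial_\theta\phi_* .
\end{equation}
This function is smooth on the closed hemisphere. Therefore, $\int dH\,|\nabla_H\tau|^{2}/\gamma=\int d\mathrm{vol}_S\,|\nabla_S\tau|^{2}$ is finite. We choose
\begin{equation}
\chi_\pm=m_ff,\qquad\chi_b=m_bf+2m_f(\cosh a-1)\,\tau ,
\end{equation}
which has $R(\pi/2)=1$.

Along the geodesic $u_t=u\cosh t+e\sinh t$, we have $\ddot f-f=\Hs f(\dot u_t,\dot u_t)+\tau(u_t)$. Integrating this equation, and using $m_b=2m_f\cosh a$, we find
\begin{equation}
\Delta=m_f\int_{-a}^{a}dt\,\sinh(a-|t|)\,\big[\Hs f(\dot u_t,\dot u_t)+\tau(u_t)-\tau(u)\big].
\end{equation}
The geodesic flow preserves $d\sigma$, and changes $\gamma$ by at most a factor $e^{a}$. The difference $\tau(u_t)-\tau(u)$ thus has norm ${\cal O}(a)$ with respect to $d\sigma/\gamma$. For the first term, we use $\langle[\Hs f(e,e)]^{2}\rangle_e=\frac{2}{15}|\Hs f|^{2}$ and (\ref{conf}). The triangle inequality then gives
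\begin{equation}
\sqrt{q_\infty[\chi]}\le2m_f(\cosh a-1)\,e^{a/2}\left[\Big(\frac{8\pi}{225}\,{\cal I}[R_*]\Big)^{1/2}+{\cal O}(a)\right].
\end{equation}
Since $2m_f(\cosh a-1)=\frac12m_bv^{2}[1+{\cal O}(a^{2})]$, we arrive at $\kappa\le\frac{2}{15\pi}{\cal I}[R_*]\,[1+{\cal O}(a)]=\kappa_0[1+{\cal O}(a)]$.

\end{document}
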